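# Minimal Integrable Chiral Theories in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact simple Lie group $G$, we determine the least number of constraints that a left-invariant submodel of the principal chiral model must satisfy in order to have infinitely many regular conserved currents linear in $g^{-1}\partial_\mu g$. This number is the smallest dimension of a non-trivial homogeneous space of $G$. We classify all constraint systems which attain it and give their currents in closed form. The results hold in any space-time dimension. For $su(3)$, four constraints replace the eighteen of the known submodel, and we exhibit solutions on which arbitrarily many of the charges are functionally independent.

## 1 Introduction

In this paper we settle how many constraints must be imposed on the principal chiral model to obtain an invariant submodel with infinitely many conserved currents, and we find all the submodels for which this number is as small as possible.

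The generalized zero curvature conditions of Alvarez, Ferreira and Sánchez Guillén [1] involve a flat connection $A_\mu$ and a vector $\tilde B_\mu$, taking values in a representation of the algebra, with $D^\mu\tilde B_\mu=0$. They give one conserved current for each state of the representation. Requiring them in infinitely many representations usually imposes first order constraints, which define an *integrable submodel*.

Gianzo, Madsen and Sánchez Guillén [2] applied this method to the chiral model. They found an $su(2)$ submodel with two real constraints and an $su(3)$ submodel with eighteen, and argued that the method extends to other algebras. Ferreira and Leite [3] gave sufficient conditions for general coset spaces, including group manifolds, and noted that these conditions are not exhaustive. Grassmannian models were treated in [4] and the Skyrme model in [5]; see [6] for a review.

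Since constraints remove solutions, weaker conditions have been sought. For three-dimensional targets, Adam, Sánchez-Guillén and Wereszczyński [7, 8] classified the currents conserved under several given conditions. Their conditions single out a point of the group, and one such condition can be enough. The chiral submodels of [2, 3] instead keep the symmetry $g\to g_0g$. For submodels with this symmetry we know of no earlier lower bound on the number of constraints, and of no classification.

We obtain both. Let $m$ be the smallest codimension of a proper subalgebra of the Lie algebra of $G$. We consider currents linear in $g^{-1}\partial_\mu g$ with coefficients smooth on $G$, as are the chiral currents of [2, 3]. We prove that an invariant submodel with infinitely many such currents satisfies at least $m$ independent constraints, and that $m$ constraints suffice. The minimal systems belong to one explicit family, with a single exception: the $su(2)$ submodel of [2].

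The construction of the family is elementary. It uses singlet states of a subalgebra, an idea of [3], and a condition similar to one of the two imposed in [5]. The main work lies in proving that nothing better exists. For this we combine Gabber's theorem on characteristic varieties [9] with a count of quadratic forms.

Section 2 introduces the method through the $SU(2)$ model. Section 3 constructs the submodels for any group, and Section 4 proves the lower bound and the classification. Section 5 gives the $SU(3)$ case explicitly, with solutions, and Section 6 contains our conclusions.

## 2 The $SU(2)$ model

We first fix the notation, for a general group. Let $G$ be compact and connected, with simple Lie algebra $\mathfrak g$, invariant inner product $\langle\,,\rangle$ and orthonormal basis $e_a$. The chiral model on Minkowski space of any dimension is

$$\partial^\mu A_\mu=0,\qquad A_\mu=g^{-1}\partial_\mu g=A^a_\mu e_a. \tag{2.1}$$

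We write $A^a\cdot A^b=A^a_\mu A^{b\,\mu}$. The left-invariant vector fields are $L_Xf(g)=\frac{d}{ds}f(ge^{sX})|_{s=0}$, and $L_a=L_{e_a}$. Any smooth function $\xi:G\to\mathfrak g$ defines a current, whose divergence on solutions of (2.1) follows from the chain rule:

$$J^\xi_\mu=\xi_a(g)A^a_\mu,\qquad \partial^\mu J^\xi_\mu=(L_a\xi_b)\,A^a\cdot A^b. \tag{2.2}$$

We identify $X\in\mathfrak g$ with the linear form $\langle X,\cdot\rangle$, so that a product $XY$ is a quadratic form. A space $C$ of real quadratic forms defines the constraints

$$q[A]\equiv q_{ab}\,A^a\cdot A^b=0\qquad\text{for all } q=q_{ab}e_ae_b\in C. \tag{2.3}$$

Their number is $\dim C$. By (2.2), they make $J^\xi$ conserved for every $\xi$ in

$$\mathcal J(C)=\{\xi:\ \sigma_\xi(g)\in C\ \text{ for all } g\in G\},\qquad \sigma_\xi=(L_a\xi_b)\,e_ae_b. \tag{2.4}$$

We call $C$ *integrable* if $\mathcal J(C)$ is infinite dimensional. Different $\xi$ give different currents on the submodel, because every plane wave $g=\gamma(t-x^1)$ solves (2.1) and (2.3).

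Now take $\mathfrak g=su(2)$, with $[e_a,e_b]=\epsilon_{abc}e_c$. Consider the two-dimensional spaces of quadratic forms in $e_1$ and $e_2$. Each is the annihilator of a non-zero symmetric $2\times2$ matrix, which a rotation about $e_3$ brings to the form $\mathrm{diag}(s_1,s_2)$. The space is then

$$C_s=\mathrm{span}\{e_1e_2,\ s_2e_1^2-s_1e_2^2\}. \tag{2.5}$$

For $s_1=s_2$ the constraints are

$$A^\pm\cdot A^\pm=0,\qquad A^\pm=A^1\pm iA^2, \tag{2.6}$$

which is the submodel of [2].

### 2.1 Conserved currents

The condition $\sigma_\xi\in C_s$ reads

$$L_3\xi_3=0,\qquad L_3\xi_i+L_i\xi_3=0\quad(i=1,2),\qquad s_1L_1\xi_1+s_2L_2\xi_2=0.$$

The general solution of the first three equations is

$$\xi_1=L_2f+\eta_1,\qquad \xi_2=-L_1f+\eta_2,\qquad \xi_3=f,$$

where $f,\eta_1,\eta_2$ are annihilated by $L_3$, and so are functions on $S^2$. With $L_\pm=L_1\pm iL_2$ and $\zeta=s_1\eta_1+is_2\eta_2$, the last equation becomes

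$$\frac{s_1-s_2}{4i}\,(L_+^2f-L_-^2f)+\frac12\,(L_+\bar\zeta+L_-\zeta)=0.$$

The four terms have different $L_3$ eigenvalues, so each vanishes. Among the spherical harmonics, $L_\pm$ annihilates only spin $0$, and $L_\pm^2$ only spins $0$ and $1$. There are therefore three cases.

- If $s_1s_2(s_1-s_2)\neq0$, then $\dim\mathcal J(C_s)=6$, and only the Noether currents are conserved.
- If $s_1=s_2$, then $f$ is arbitrary. Its harmonics give the currents of [2].
- If $s_2=0$, then $\eta_2$ is arbitrary. The constraints are $A^2\cdot A^1=A^2\cdot A^2=0$, and the currents are $\eta_2A^2_\mu$. The case $s_1=0$ is equivalent.

In the last case a Noether current is multiplied by an arbitrary function on a coset space. This mechanism extends to all groups.

## 3 The chiral model

The constraints (2.3) are less special than they look. Call a set $\mathcal S$ of solutions of (2.1) an *invariant submodel* if it is stable under $g\to g_0g$ for all constant $g_0\in G$. It may be defined by conditions of any kind. Let $C(\mathcal S)$ be the space of all $q$ such that $q[A]=0$ throughout $\mathcal S$.

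Left multiplication does not change $A_\mu$, and it moves $g(x)$ to any point of $G$. Hence (2.2) shows that $J^\xi$ is conserved on $\mathcal S$ *if and only if* $\xi\in\mathcal J(C(\mathcal S))$. It is therefore enough to study the spaces $C$.

This setting contains the zero curvature constructions of [2, 3]. There $\tilde B_\mu=\beta(A_\mu)$, where $\beta$ is a linear map from $\mathfrak g$ to the space of a representation $\rho$. (In [3] one uses the representative $(g,1)$ of the coset $G\times G/G$.) On solutions of (2.1),

$$D^\mu\tilde B_\mu=\rho(A^\mu)\beta(A_\mu).$$

Its vanishing is a system of the form (2.3), and the components of the current $\rho(g)\tilde B_\mu$ are of the form (2.2).

Let $\mathfrak h\subset\mathfrak g$ be a proper subalgebra of the smallest codimension $m$, and put $\mathfrak m=\mathfrak h^\perp$. Since $\mathfrak h$ is maximal and not an ideal, it is its own normalizer, so the corresponding connected subgroup $H$ is closed.

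The action of $\mathfrak h$ on $\mathfrak m$ is skew-symmetric. It is also faithful, since its kernel is an ideal of $\mathfrak g$. Hence $\dim\mathfrak g\le m(m+1)/2$, and

$$m\ge2,\qquad\text{with } m=2 \text{ only for } su(2). \tag{3.1}$$

The values of $m$ are classical (see [10]). The proofs in Section 4 do not depend on them.

| $\mathfrak g$ | $\mathfrak h$ | $m$ |
|---|---|---|
| $su(N)$, $N\neq4$ | $u(N-1)$ | $2N-2$ |
| $so(N)$, $N\ge5$ | $so(N-1)$ | $N-1$ |
| $sp(N)$, $N\ge3$ | $sp(N-1)\oplus sp(1)$ | $4N-4$ |
| $G_2$ | $su(3)$ | $6$ |
| $F_4$ | $so(9)$ | $16$ |
| $E_6$ | $F_4$ | $26$ |
| $E_7$ | $E_6\oplus u(1)$ | $54$ |
| $E_8$ | $E_7\oplus su(2)$ | $112$ |

The algebra $su(4)$ appears as $so(6)$, and $sp(2)$ as $so(5)$.

Choose any non-zero $K\in\mathfrak g$. Let $K_\mu=\langle K,A_\mu\rangle$, and let $A^{\mathfrak m}_\mu$ be the component of $A_\mu$ in $\mathfrak m$. Our submodel is

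$$\partial^\mu A_\mu=0,\qquad K^\mu A^{\mathfrak m}_\mu=0. \tag{3.2}$$

It is Lorentz invariant, and its constraint space $C=K\mathfrak m$ has dimension $m$.

### 3.1 Conserved currents

Let $f$ be any smooth function on $G/H$, so that $L_Xf=0$ for $X\in\mathfrak h$. Then

$$J^f_\mu=f(gH)\,K_\mu \tag{3.3}$$

is conserved. Indeed $\partial^\mu K_\mu=0$, and $K^\mu\partial_\mu f$ is the derivative of $f$ along $K^\mu A^{\mathfrak m}_\mu=0$. Thus $K\mathfrak m$ is integrable.

To obtain the zero curvature form, take a non-trivial irreducible representation $\rho$ with an $H$-invariant vector $P_0\neq0$. By the Peter–Weyl theorem there are infinitely many of these. Setting $\tilde B_\mu=K_\mu P_0$, we find

$$D^\mu\tilde B_\mu=(\partial^\mu K_\mu)P_0+\rho(K^\mu A^{\mathfrak m}_\mu)P_0.$$

The stabilizer of $P_0$ is a proper subalgebra containing $\mathfrak h$, so it equals $\mathfrak h$. Given (2.1), the condition $D^\mu\tilde B_\mu=0$ is therefore equivalent to the constraint in (3.2), whichever $\rho$ is used. This is the representation independence required in [1, 2].

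The choice $K\in\mathfrak h$ has three further properties.

*There are no hidden quadratic constraints.* The field $g_0e^{tX}$ solves (3.2) whenever $X\perp K$ or $X\in\mathfrak h$, and it has $q[A]=q(X)$. A form vanishing on $K^\perp$ is a product $KY$. If it also vanishes on $\mathfrak h$, then $Y\in\mathfrak m$. So the full solution set $\mathcal S$ has exactly $C(\mathcal S)=K\mathfrak m$.

*The currents are non-trivial.* On a spatial torus, the solution $g_0e^{tK}$ has charge $\langle K,K\rangle f(g_0H)$ times the volume.

*The charges are in involution.* Under the Poisson bracket of the chiral model, the charges $\int J^\xi_0$ represent the Lie algebra of the vector fields $\xi_aL_a$. The fields $fL_K$ commute with one another, because $L_Kf=0$.

## 4 The minimal submodels

Our main result is the following. It holds for every compact simple $\mathfrak g$.

> **(A)** If $C$ is integrable, then $\dim C\ge m$.
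>
> **(B)** The integrable spaces with $\dim C=m$ are exactly the spaces $K\mathfrak h^\perp$, with $K\neq0$ and $\mathfrak h$ a subalgebra of codimension $m$, together with the conjugates of (2.6) when $\mathfrak g=su(2)$.
>
> **(C)** For $C=K\mathfrak h^\perp$, the currents (3.3) form a subspace of finite codimension in $\mathcal J(C)$.

We already know that the spaces listed in (B) are integrable. The rest of this section proves the remaining assertions.

### 4.1 The characteristic variety

Let $V=\mathfrak g\otimes\mathbb C$, with $\langle\,,\rangle$ extended bilinearly, and let $\mathcal U$ be its enveloping algebra. The graded algebra of $\mathcal U$ is the algebra of polynomials on $V$, with Poisson bracket

$$\{p,p'\}(k)=\langle k,[\nabla p(k),\nabla p'(k)]\rangle.$$

Consider a system of equations for functions $\xi_1,\dots,\xi_r$ on $G$,

$$s^{ab}L_a\xi_b=0, \tag{4.1}$$

where $s$ runs over some set of constant real matrices. The condition (2.4) has this form, with $s$ running over the symmetric matrices that annihilate $C$.

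Regard the elements of $\mathcal U^r$ as differential operators acting on $\xi$. Let $\mathcal N$ be the left submodule generated by the equations, and let $\mathcal M=\mathcal U^r/\mathcal N$, filtered by order. The *characteristic variety* $Z\subset V$ is the zero set of the annihilator of $\mathrm{gr}\,\mathcal M$. It is a complex algebraic cone.

We use the following theorem of Gabber [9]:

*For a finitely generated $\mathcal U$-module with a good filtration, such as the one above, the radical of the annihilator of the graded module is closed under the Poisson bracket.*

We need three properties of $Z$.

**(i)** *For each $k\in Z$ there is a complex vector $v\neq0$ with $s^{ab}k_av_b=0$ for all $s$. For the system (2.4), this says that $kv\in C\otimes\mathbb C$.*

Indeed, the fibre of $\mathrm{gr}\,\mathcal M$ at a point of its support is non-zero. This fibre is a quotient of $\mathbb C^r$ in which the rows $s^{ab}k_a$ vanish, so these rows do not span $\mathbb C^r$.

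**(ii)** *If $Z$ has no non-zero real point, then (4.1) has only finitely many independent smooth solutions on $G$.*

Choose homogeneous polynomials $p_j$ of equal degree in the annihilator, with common zero set $Z$. Let $\bar p_j$ have the conjugate coefficients. Then $p=\sum\bar p_jp_j$ lies in the annihilator and is positive on $\mathfrak g\setminus\{0\}$. For each $b$, the module $\mathcal N$ therefore contains an equation

$$p(L)\xi_b+\text{terms of lower order}=0.$$

These equations form an elliptic system on a compact manifold, so their solution space is finite dimensional.

**(iii)** *The ideal $I_0$ of any irreducible component $Z_0$ of $Z$ is closed under the Poisson bracket. In particular, $(\mathrm{span}\,Z_0)^\perp$ is a subalgebra of $V$.*

Take $h\notin I_0$ vanishing on the other components. For $p,p'\in I_0$, Gabber's theorem shows that $\{hp,hp'\}$ vanishes on $Z$. Modulo $I_0$ this bracket equals $h^2\{p,p'\}$. Since $I_0$ is prime, $\{p,p'\}\in I_0$. The last assertion follows by taking $p$ and $p'$ linear.

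### 4.2 Counting the constraints

For any finite-dimensional complex vector space $V$, call a *family* an irreducible algebraic set $Y$ of pairs $(k,v)\in V\times V$ on which neither $k$ nor $v$ vanishes identically. Denote by $W$, $W'$ and $Q$ the linear spans of the vectors $k$, of the vectors $v$, and of the symmetric products $kv$. Irreducibility gives $Q\neq0$.

We claim that any two families satisfy

$$\dim(Q_1+Q_2)\ \ge\ \dim(W_1+W_2)-\varepsilon,\qquad
\varepsilon=\begin{cases}0&\text{if } W_1\cap W_2\neq0,\\ 1&\text{if } W_1\cap W_2=0.\end{cases} \tag{4.2}$$

The proof is by induction on $\dim(W_1+W_2)$, using the classical device of projection from a general point. If $W_1$ and $W_2$ are both lines, the right-hand side is $1$ and the claim holds.

Otherwise, label the families so that $\dim W_1\ge\dim W_2$. Then $\dim W_1\ge2$. Choose $(k,v)\in Y_1$ such that

- $kv\neq0$;
- the line $\mathbb Ck$ is neither $W_1'$ nor $W_2'$;
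- $k\notin W_2$, unless $W_1=W_2$.

Each condition holds on a non-empty Zariski open subset of $Y_1$, so they can be met together.

Let $\pi$ be the projection onto $V/\mathbb Ck$. It annihilates none of $W_1,W_2,W_1',W_2'$, so the closures of the projected sets are again families. It also does not annihilate $W_1\cap W_2$ if this space is non-zero, so $\varepsilon$ does not increase. Finally, $\dim(W_1+W_2)$ drops by exactly one, while $\dim(Q_1+Q_2)$ drops by at least one, because $kv$ is sent to zero. The induction hypothesis now gives (4.2).

We can now prove (A). Let $C$ be integrable. By (ii), some irreducible component $Z_0$ of $Z$ contains a real point $k_0\neq0$. By (i), the algebraic set

$$\{(k,v)\in Z_0\times V:\ kv\in C\otimes\mathbb C\}$$

has an irreducible component $Y$ which projects densely into $Z_0$ and on which $v\not\equiv0$. This is a family, stable under rescaling of $v$, with $W=\mathrm{span}\,Z_0$. The complex conjugate $\bar Y$ is also a family, and $Q+\bar Q\subset C\otimes\mathbb C$. Put

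$$E=W+\bar W,\qquad R=W\cap\bar W,\qquad \mathfrak h=W^\perp\cap\mathfrak g.$$

By (iii), $\mathfrak h$ is a subalgebra. Its complexification is $E^\perp$, so it is proper and has codimension $\dim E$. Since $k_0\in R$, we may apply (4.2) to $Y$ and $\bar Y$ with $\varepsilon=0$:

$$\dim C\ \ge\ \dim(Q+\bar Q)\ \ge\ \dim E\ \ge\ m. \tag{4.3}$$

This proves (A).

### 4.3 The case of equality

Suppose now that $\dim C=m$. Then all the terms in (4.3) are equal, and $\mathfrak h$ has codimension $m$. We prove (B) in five steps.

*Step 1: $\dim R\ge2$.* Since $\mathfrak h$ lies in the subalgebra $W^\perp$, it preserves $W$. Being real, it also preserves $\bar W$ and $R$. If $R=\mathbb Ck_0$, then $\mathfrak h+\mathbb Rk_0$ is a subalgebra of codimension $m-1$. By (3.1) it is proper, which contradicts the definition of $m$.

*Step 2: $\dim Z_0\ge1+m/2$.* Let $k$ be a smooth point of $Z_0$ with $\langle k,k\rangle\neq0$. Such points are dense in $Z_0$, because $\langle k_0,k_0\rangle>0$. The space $N_k=(T_kZ_0)^\perp$ consists of the gradients of the elements of $I_0$. By (iii), it is isotropic for the form

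$$\Omega_k(X,X')=\langle k,[X,X']\rangle.$$

The vector $k$ lies in the kernel of $\Omega_k$. It is tangent to the cone $Z_0$ and not orthogonal to itself, so $k\notin N_k$. Hence $N_k+\mathbb Ck$ is isotropic of codimension $\dim Z_0-1$, and

$$\mathrm{rank}\,\Omega_k\le2(\dim Z_0-1).$$

By density this bound also holds at $k_0$. The kernel of $\Omega_{k_0}$ is the complexified centralizer of $k_0$ in $\mathfrak g$. That centralizer is a proper subalgebra, so $\mathrm{rank}\,\Omega_{k_0}\ge m$, as required.

*Step 3: if $\dim Z_0\ge3$, then $\dim W'=1$.* Suppose that $\dim W'\ge2$. Since $Y$ is stable under rescaling of $v$, we have $\dim Y\ge\dim Z_0+1\ge4$. By unique factorization, the map $(k,v)\mapsto kv$ has fibres of dimension at most one over non-zero forms. At a general point of $Y$, its differential

$$(\delta k,\delta v)\ \longmapsto\ \delta k\,v+k\,\delta v$$

therefore has rank at least three. The image of the differential lies in $Q$, and it is annihilated by the projection $\pi$ onto $V/\Pi$, where $\Pi=\mathrm{span}\{k,v\}$.

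The five spaces $W,\bar W,W',\bar W',R$ all have dimension at least two. If $\Pi$ contained one of them, that space would be a plane containing $k$. Since $\dim W\ge3$, we can choose the point so that this does not happen. The projections of $Y$ and $\bar Y$ then give families with $\pi W\cap\pi\bar W\supset\pi R\neq0$, and (4.2) yields

$$\dim(Q+\bar Q)\ \ge\ 3+\dim\pi E\ \ge\ \dim E+1.$$

This contradicts equality in (4.3).

*Step 4: if $\dim W'=1$, then $C=K\mathfrak h^\perp$.* Write $W'=\mathbb Cv$, so that $Q=vW$. If $\bar v$ is not proportional to $v$, unique factorization gives $Q\cap\bar Q\subset\mathbb C\,v\bar v$. By Step 1 we would then have

$$\dim(Q+\bar Q)\ \ge\ 2\dim W-1=\dim E+\dim R-1>\dim E.$$

So $v$ is a multiple of a real vector $K$, and $C\otimes\mathbb C=Q+\bar Q=KE$. This says that $C=K\mathfrak h^\perp$.

*Step 5: the remaining case.* It remains to treat $\dim Z_0\le2$ and $\dim W'\ge2$. By Step 2 and (3.1), $m=2$ and $\mathfrak g=su(2)$. By Step 1, $W=E$ is a plane. Since $\dim V=3$, we have $W\cap W'\neq0$.

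Apply (4.2) to $Y$ and to the family obtained from it by exchanging $k$ and $v$. This gives

$$2\ \ge\ \dim Q\ \ge\ \dim(W+W').$$

Hence $W'=W=E$ and $C\otimes\mathbb C=Q$. After a conjugation $\mathfrak h=\mathbb Re_3$, and $C$ is one of the spaces (2.5). By Section 2.1 it is either (2.6) or of the form $K\mathfrak h^\perp$. This completes the proof of (B).

### 4.4 Completeness and regularity of the currents

To prove (C), choose the basis with $e_1$ along $K$. If $\sigma_\xi\in K\mathfrak m$, then

$$L_a\xi_b+L_b\xi_a=0\qquad(a,b\ge2).$$

This is a system of the form (4.1) for the components $\xi_b$ with $b\ge2$. By (i), its characteristic variety is contained in the line $\mathbb CK$. If it were the whole line, (iii) would make $K^\perp$ a subalgebra of codimension one, contrary to (3.1). By (ii), these components therefore lie in a finite-dimensional space.

When they vanish, $\xi=fK$ and $\sigma_\xi=K\,(L_af)e_a$. This lies in $K\mathfrak m$ exactly when $f$ is a function on $G/H$, which proves (C).

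We can also determine what is gained by allowing singular currents. Suppose that (2.4) has infinitely many independent analytic solutions defined only near the identity $1\in G$. Each is determined by the linear functional $P\mapsto(P\xi)(1)$ on $\mathcal M$. So $\mathcal M$ is infinite dimensional, and $Z$ has a component other than $\{0\}$. This component need not contain a non-zero real point, but the argument of Section 4.2 still applies with $\varepsilon\le1$. It gives

$$\dim C\ge m-1.$$

This value is attained when $G/H$ is Hermitian symmetric, as it is for $su(N)$ with $N\neq4$ and for $E_7$. Write $\mathfrak m\otimes\mathbb C=\mathfrak m^+\oplus\mathfrak m^-$, where $\mathfrak m^+$ contains the gradients of local holomorphic functions $f$, and fix a non-zero $v\in\mathfrak m^-$. The currents $f\langle v,A_\mu\rangle$ are then conserved under the constraints $v\mathfrak m^++\bar v\mathfrak m^-$, a space of dimension $m-1$. For $su(2)$ this is the single condition $A^+\cdot A^-=0$. Smoothness on all of $G$ thus cannot be dropped from (A), but dropping it saves at most one constraint.

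## 5 The $SU(3)$ case

Here $G/H=\mathbb CP^2$ and $m=4$. Take $\langle X,Y\rangle=-\mathrm{tr}\,XY$ and $K=i\,\mathrm{diag}(2,-1,-1)$, and let $z$ be the first column of $g$. Then $K_\mu=-3i\,z^\dagger\partial_\mu z$, and the submodel (3.2) is

$$\partial^\mu A_\mu=0,\qquad (A^\mu)_{11}(A_\mu)_{21}=(A^\mu)_{11}(A_\mu)_{31}=0. \tag{5.1}$$

Its currents are

$$J^f_\mu=-3i\,f(zz^\dagger)\;z^\dagger\partial_\mu z. \tag{5.2}$$

The functions on $\mathbb CP^2$ decompose into the representations of highest weight $n(\alpha_1+\alpha_2)$, each occurring once. These are the representations used in [2], and in both constructions each of their states gives one current.

The constraints of [2] are the following:

- four real conditions involving a Cartan component;
- two real conditions from $A^{\alpha_1}\cdot A^{\alpha_2}=0$;
- twelve real conditions, one for each non-zero weight $\alpha+\beta$ that is not a root.

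This makes eighteen of the thirty-six possible. The system (5.1) has four, and by (A) three cannot suffice. This compares the numbers of constraints; we do not claim that one solution set contains the other.

### 5.1 Solutions

We work in $2+1$ dimensions, with $w=x+iy$. For a rational function $u(w)$, let

$$\mathbf n=\frac{(1-|u|^2,\ 2\,\mathrm{Re}\,u,\ 2\,\mathrm{Im}\,u)^T}{1+|u|^2}$$

be the Belavin–Polyakov solution of the $O(3)$ model [11]. For any real $\omega$, define

$$g=U(x,y)\,e^{\omega tK},\qquad U=2\mathbf n\mathbf n^T-1\in SO(3). \tag{5.3}$$

The potentials are

$$A_0=\omega K,\qquad A_i=2\,e^{-\omega tK}\big(\mathbf n\,\partial_i\mathbf n^T-\partial_i\mathbf n\;\mathbf n^T\big)\,e^{\omega tK}.$$

Since $\nabla^2\mathbf n$ is parallel to $\mathbf n$, we have $\partial^\mu A_\mu=0$. The constraints hold because $A_0$ is diagonal while the $A_i$ have zero diagonal. So (5.3) solves (5.1).

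For $\omega=0$ these are static solutions of finite energy, one for each rational function. For $\omega\neq0$ they have finite energy relative to the uniform solution $e^{\omega tK}$. They are not boosts of static solutions, since $K_\mu=6\omega\,\delta^0_\mu$ is timelike.

The charges of the currents (5.2) are

$$\mathcal Q_f=6\omega\int f\,d^2x.$$

We now show that, for $\omega\neq0$ and any $n$, there are $n$ of them which are functionally independent on the solutions (5.3).

Take $f=\Phi(\tau)$, where $\tau=1-|z_1|^2$ and $\Phi$ is smooth with compact support in $(0,1)$. On (5.3) we have $\tau=\sin^2(4\arctan|u|)$. Thus $f=\phi(|u|)$, with $\phi$ smooth and compactly supported in $(0,\infty)$. Choose

$$u=\sum_{j=1}^n\left(\frac{\lambda_j}{w-j\ell}\right)^j,\qquad 1\le\lambda_j\le2.$$

For large $\ell$ the integrand is supported in $n$ disjoint annuli of fixed size, centred on the poles. On the $j$-th annulus, the other terms of $u$ and their $\lambda$-derivatives tend uniformly to zero. Therefore, as $\ell\to\infty$,

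$$\mathcal Q_f\ \to\ 6\omega\sum_{j=1}^n\lambda_j^2\,c_j(\Phi),\qquad c_j(\Phi)=\frac{2\pi}{j}\int_0^\infty\phi(r)\,r^{-1-2/j}\,dr,$$

and the first derivatives in the $\lambda_j$ converge as well.

Write $c_j$ as the integral of $\Phi(\tau)$ against a density in $\tau$, and let $\tau\to0$. The branch $r\to0$ contributes a positive multiple of $\tau^{-1-1/j}$ at leading order. The branches $r\to1$ and $r\to\infty$ contribute only $O(\tau^{-1/2})$ and $O(\tau^{-1+1/j})$. The leading exponents differ for different $j$, so the functionals $c_1,\dots,c_n$ are linearly independent.

We may thus choose $\Phi_1,\dots,\Phi_n$ with $\det c_j(\Phi_i)\neq0$. For large $\ell$, the Jacobian of the corresponding $n$ charges with respect to $\lambda_1,\dots,\lambda_n$ is then non-zero, as claimed.

## 6 Conclusions

The least number of constraints in an invariant integrable submodel of the chiral model is the least dimension of a non-trivial homogeneous space of the group. It is $4$ for $SU(3)$ and $112$ for $E_8$, and it grows only linearly with the rank for the classical groups. The minimal systems all state that the projection of the field to such a space is constant along one Noether current. The only exception is the $su(2)$ submodel of [2], which is therefore optimal but has no minimal analogue for any other simple algebra.

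The lower bound and the classification are statements about $G$ alone, so they apply in every space-time dimension. They concern currents linear in $A_\mu$, and we have not considered currents of higher degree or with higher derivatives. As in [1, 2], integrability here means the existence of infinitely many local conservation laws. Whether these lead to a general method for solving (3.2) remains open.
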